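\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\textup{CC}}
\newcommand{\seg}{\operatorname{seg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbf{P}}

\title{Chern classes of vanishing cycles for maps with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liao proved Ohmoto's Riemann--Hurwitz formula in Chern classes for maps of manifolds with isolated complete intersection singularities. We extend it to local complete intersection morphisms of singular spaces, with constructible coefficients on the source and on the target. For proper maps no condition on the singularities is needed: the formula holds once each connected component of the singular set of a fibre is collapsed to a point. For generically smooth morphisms of projective varieties, the collapse can be omitted if and only if the singularities are isolated.
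\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Hurwitz formula recovers the ramification of a map of curves from the Chern classes of its source and target. In higher dimensions ramification is measured by the Milnor number. Let $f:M\to N$ be a flat holomorphic map of complex manifolds, of relative dimension $l$, whose fibres have only isolated complete intersection singularities (ICIS). Write $\mu_f(x)$ for the Milnor number of the fibre at $x$, and $c_*$ for the Chern class transformation of MacPherson \cite{Mac}. Confirming a conjecture of Ohmoto \cite{Oh}, Liao \cite{Liao} proved that
\begin{equation}
(-1)^lc_*(\mu_f)=\big(c(f^*TN)\cdot\bar c_{\le l}(f)-c(TM)\big)\cap[M],\tag{$\ast$}
\end{equation}
where $\bar c_{\le l}(f)=\sum_{i\le l}c_i(TM-f^*TN)$. For the corresponding identity of Euler characteristics see \cite{Na}. In this paper we remove the assumptions of smoothness, flatness and isolatedness.

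By an \emph{lci morphism} $f:X\to Y$ of relative dimension $l$ we mean a regular closed embedding $X\subset P$ of codimension $r$, followed by a smooth morphism $p:P\to Y$ of relative dimension $d=l+r$. The reduced complex spaces $Y$ and $P$ are assumed to be embeddable in manifolds, and may have any singularities. Every holomorphic map of manifolds is an lci morphism, by means of its graph. There are a virtual tangent bundle $T_f$ and a Gysin map $f^!$ in Borel--Moore homology, and we put $\bar c_{\le l}(f)=\sum_{i\le l}c_i(T_f)$.

Let $C\subset X$ be the set where $f$ is not smooth. Suppose that the connected components of the fibres $C_y$ are compact. This holds if $f$ is proper, and also if the singularities are isolated. Then there is a Stein factorisation
\[
C\xrightarrow{\ q\ }\bar C\xrightarrow{\ \bar f\ }Y,
\]
where $\bar C$ is a complex space whose points are these components, $q$ is proper, and $\bar f$ has discrete fibres \cite{Ca60}. We also write $q:X\to\bar X=X\cup_C\bar C$ for the proper continuous map which collapses each component to a point.

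In \S\ref{sec:virtual} we attach a Milnor number $\mu_f(K)$ to every component $K\in\bar C$. It is the usual one if $K$ is a point and $l\ge0$. If $X$ and $Y$ are manifolds, then
\[
(-1)^l\mu_f(K)=\chi(B\cap X_{y'})-\chi(K),
\]
where $B$ is a small regular neighbourhood of $K$ and $X_{y'}$ is a general nearby fibre. Milnor numbers of compact components go back to Parusi\'nski \cite{Pa} and to Brasselet, Lehmann, Seade and Suwa \cite{BLSS}.

\begin{mainthm}
Let $f:X\to Y$ be an lci morphism of relative dimension $l$, not necessarily flat, such that the connected components of the sets $C_y$ are compact. Then $\mu_f$ is constructible on $\bar C$, and for every constructible function $\beta$ on $Y$,
\begin{equation}
(-1)^lc_*(\mu_f\cdot\bar f^*\beta)=q_*\Big(\bar c_{\le l}(f)\cap f^!c_*(\beta)-c_*(f^*\beta)\Big)\quad\text{in }H_*(\bar X;\mathbb Z).\tag{$\ast\ast$}
\end{equation}
\end{mainthm}

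When the singularities are isolated, nothing is collapsed.

\begin{corol}\label{cor:isolated}
Let $f:X\to Y$ be a flat lci morphism whose fibres have isolated singularities, and let $\chi_f=1+(-1)^l\mu_f$. Then, for every $\beta$,
\[
c_*(\chi_f\cdot f^*\beta)=\bar c_{\le l}(f)\cap f^!c_*(\beta)\quad\text{in }H_*(X;\mathbb Z).
\]
\end{corol}

For manifolds and $\beta=1$ this is $(\ast)$. For $Y$ a point it is Suwa's formula \cite{Su}, and for $f$ smooth it is Yokura's Verdier--Riemann--Roch theorem \cite{Yo}.

We prove the Main Theorem with a second coefficient function on the source (Theorem \ref{thm:general}). Over a smooth target this removes the lci assumption as well. We write $\{b\}_k$ for the component of a class $b$ in $H_{2k}$, and $\{b\}_{<n}=\sum_{k<n}\{b\}_k$.

\begin{corol}\label{cor:source}
Let $X$ be a Whitney stratified closed analytic subset of a manifold, let $\alpha$ be constant on the strata, and let $f:X\to N$ be a holomorphic map to an $n$-dimensional manifold. Let $C$ be the stratified critical locus, and assume that the components of its fibres are compact. Put $\nu(K)=\int_{B\cap X_{y'}}\alpha-\int_K\alpha$, with $B$ and $y'$ as above. Then
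\[
c_*(\nu)=-q_*\Big(c(f^*TN)\cap\big\{c(f^*TN)^{-1}\cap c_*(\alpha)\big\}_{<n}\Big).
\]
\end{corol}

One would like to have $(\ast\ast)$ on $X$ itself, with some local replacement for the Milnor number. In the projective case, a single non-isolated singularity makes this impossible.

\begin{theorem}\label{thm:converse}
Let $f:X\to Y$ be an lci morphism of projective schemes, of relative dimension $l\ge0$, with $Y$ reduced and irreducible and $\Delta=f(C)\ne Y$. Put $\mathscr D(\beta)=\bar c_{\le l}(f)\cap f^!c_*(\beta)-c_*(f^*\beta)$. The following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is flat and its fibres have isolated singularities.
\item There is a constructible function $\lambda$ on $X$, zero outside $C$, such that $\mathscr D(\beta)=c_*(\lambda\cdot f^*\beta)$ in $H_*(X;\mathbb Z)$ for every $\beta$.
\item $\mathscr D(\beta)=0$ in $H_*(X;\mathbb Q)$ for every $\beta$ which vanishes on $\Delta$.
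\end{enumerate}
\end{theorem}

The same question can be asked about the single identity $(\ast)$. For a flat map of manifolds, let $\chi_f(x)$ be the Euler characteristic of the Milnor fibre at $x$ over an arc through $f(x)$ with general tangent direction, and let $\mu^{\rm loc}_f=(-1)^l(\chi_f-1)$. Recall that $f$ has \emph{no blowup in codimension $0$} if the fibres over $N$ of its relative conormal space have dimension $\dim M$ \cite{HMS}. In that case every arc not contained in the discriminant gives the same number, and $\chi_f$ is constructible; see \cite[\S4]{Sa} and \cite[Proposition 3.2, Corollary 3.7]{Liao}.

\begin{theorem}\label{thm:ohmoto}
\begin{enumerate}[(i)]
\item Let $f:M\to N$ be a surjective map of compact K\"ahler manifolds having no blowup in codimension $0$. Then $(\ast)$ holds for $\mu_f^{\rm loc}$ if and only if $f$ has at most ICIS.
\item The condition on blowups cannot be dropped. There is a flat morphism from a projective $5$-manifold onto $\mathbb P^4$ which has two non-reduced fibres and satisfies $(\ast)$ for $\mu_f^{\rm loc}$.
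\end{enumerate}
\end{theorem}

We do not classify the maps with blowups which satisfy $(\ast)$.

\begin{remark}
Sch\"urmann \cite{Sc02} computed the difference $c(T_f)\cap f^!c_*(\beta)-c_*(f^*\beta)$, in which the Chern class is not truncated, by vanishing cycles on a normal bundle. That difference is zero for manifolds and $\beta=1$, so his formula is of another kind than $(\ast\ast)$. The shape of Corollary \ref{cor:isolated} is the one suggested by the theory of bivariant Chern classes \cite{FM,Br}, and our Proposition \ref{prop:conservation} is a form of the local Euler condition of that theory. We do not use the existence of those classes.
\end{remark}

The proof has two ingredients. The first is a Legendrian cycle over $\bar C$, which extends the cycle $[Z(\widetilde{df})]$ of \cite[Theorem 4.7]{Liao}; a related class for \'etale sheaves is studied in \cite{BXY}. We identify this cycle by local direct images, and this replaces Liao's deformation algorithm. The second is a virtual characteristic cycle of the fibres, which commutes with every base change. It defines $\mu_f$, and it handles families in which all fibres are singular. Such families appear as soon as $\beta$ is supported on the discriminant.

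\section{Preliminaries}

Complex spaces are Hausdorff, second countable and of finite dimension. Homology is integral Borel--Moore homology, and $\int\alpha$ is the Euler integral. For $A$ closed in an $m$-dimensional manifold $M$ we identify $H_{2k}(A)$ with $H_A^{2m-2k}(M)$. Pull-backs of bundles are often omitted. If $G$ has rank $e$, if $\pi$ is the projection of the bundle of lines $\PP(G^\vee)$, and if $t=c_1(\mathscr O(-1))$, then
\begin{equation}\label{eq:segre}
\pi_*(t^{e-1+i})=(-1)^{e-1}c_i(-G).
\end{equation}
For a constructible function $\alpha$ on a space lying over a manifold $N$, we put
\[
s_N(\alpha)=c(TN)^{-1}\cap c_*(\alpha).
\]

\subsection{Characteristic cycles}\label{sec:CC}
Let $A\subset M$ be a Whitney stratified closed analytic set, and let $\Lambda\subset T^*M$ be the union of the conormal bundles of the strata. Let $\alpha$ be constant on the strata and zero outside $A$. Its characteristic cycle is normalised by $\CC(\textup{Eu}_Z)=(-1)^{\dim Z}[T^*_ZM]$, and we regard it as a class in $H^{2m}_\Lambda(T^*M)$. We use three standard results.
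\begin{enumerate}[(A)]
\item If $h:M\to N$ is proper on $A$, then $\CC(h_*\alpha)$ is obtained by pulling $\CC(\alpha)$ back along $dh:h^*T^*N\to T^*M$ and pushing it forward to $T^*N$ \cite[Proposition 9.4.2]{KS}.
\item If $h:M'\to M$ is transverse to the strata, then $(-1)^{\dim M'-m}\CC(h^*\alpha)$ is obtained by pulling $\CC(\alpha)$ back to $h^*T^*M$ and pushing it forward along $dh$. Moreover $s_{M'}(h^*\alpha)=h^*s_M(\alpha)$ in $H^*_{h^{-1}A}(M')$. See \cite[Proposition 9.4.3]{KS} and \cite[Theorem 1.4]{Sc17}.
\item Let $\rho$ be real analytic, let $A\cap\{\rho\le\epsilon\}$ be compact, and let $\epsilon$ be a regular value of $\rho$ on every stratum. Then the class $(\partial\rho)^*\CC(\alpha)$ on $\{\rho<\epsilon\}$ has degree $\int_{\{\rho\le\epsilon\}}\alpha$ \cite[Theorem 9.5.3]{KS}.
\end{enumerate}
The cycle $\CC(\alpha)$ is also defined for subanalytically constructible functions. It is local, it lies in the conormal bundles of any adapted Whitney stratification, and it satisfies (A). If it lies in the zero section, then $\alpha$ is locally constant. See \cite[Chapter IX]{KS} and \cite[Chapter 5]{Sc03}.

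In the complex case $\CC(\alpha)$ is $\mathbb C^*$-invariant and defines an equivariant class. So if $h:Q\to M$ is a map, $L$ a line bundle on $Q$ and $\sigma$ a section of $h^*T^*M\otimes L$, there is a class $\sigma^*\CC(\alpha)$ supported on $\sigma^{-1}\Lambda$. Its image in $H^{2m}_{h^{-1}A}(Q)$ is
\begin{equation}\label{eq:twist}
\sum_kc_1(L^\vee)^k\cdot h^*\{c_*(\alpha)\}_k.
\end{equation}
This is Sabbah's description of $c_*$ \cite{Sa}. Indeed, $T^*_ZM$ is the birational image of the annihilator of the Nash bundle $\widehat T$ of $Z$. After twisting by $L$, the intersection of this annihilator with the zero section is the top Chern class of $\widehat T^\vee\otimes L$, which gives \eqref{eq:twist} for $\alpha=\textup{Eu}_Z$.

\subsection{The Legendrian class of a map}\label{sec:legendrian}
Let $N$ be a manifold of dimension $n$. For a locally compact space $T$ over $N$ put $\PP_T=T\times_N\PP(T^*N)$, with projection $\pi$ to $T$. For $z\in H_{2n-2}(\PP_T)$ define
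\[
\seg(z)=(-1)^{n-1}\sum_{j\ge0}\pi_*(t^j\cap z)\in H_*(T).
\]
This operation commutes with proper push-forward over $N$.

Let $M,A,\Lambda,\alpha$ be as in \S\ref{sec:CC}, and let $h:M\to N$ be holomorphic. On $\PP_M$ the differential of $h$ is a section $\sigma$ of $T^*M(1)$. Put
\[
Z=\sigma^{-1}\Lambda,\qquad z(\alpha)=\sigma^*\CC(\alpha)\in H_{2n-2}(Z).
\]
The image of $Z$ in $M$ is the stratified critical locus of $h$.

\begin{lemma}\label{lem:z}
\begin{enumerate}[(i)]
\item $\seg z(\alpha)=\{s_N(\alpha)\}_{<n}$ in $H_*(A)$.
\item Let $C\subset M$ be a closed analytic set containing the image of $Z$. Suppose that $h|_C$ is a proper holomorphic map $q:C\to T$ followed by a holomorphic map with discrete fibres. Then $q(Z)\subset\PP_T$ has dimension at most $n-1$. In particular $q_*z(\alpha)$ is an analytic cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:twist} and \eqref{eq:segre},
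\[
(-1)^{n-1}\pi_*(t^j\cap z(\alpha))=\sum_kc_{j+k-n+1}(-TN)\cap\{c_*(\alpha)\}_k=\{s_N(\alpha)\}_{n-1-j}.
\]
This proves (i). The Liouville forms of $T^*N$ and $T^*M$ have the same pull-back to $h^*T^*N$, and the second vanishes on conormal bundles. Hence the contact form of $\PP(T^*N)$ vanishes on the smooth part of $Z$. So $Z\to\PP(T^*N)$ has rank at most $n-1$, and (ii) follows.
\end{proof}

The space $\bar C$ is not given as a subspace of a manifold. The next lemma supplies what we need on such spaces. By resolution of singularities, every constructible function on a complex space $T$ is a locally finite sum
\begin{equation}\label{eq:resolve}
\phi=\sum_ib_i\,\pi_{i*}1_{M_i},
\end{equation}
where the $\pi_i:M_i\to T$ are proper and the $M_i$ are manifolds of bounded dimension. Suppose that $h:T\to N$ has discrete fibres. We call an open neighbourhood $T'$ of $\tau\in T$ \emph{small} if it is finite over an open set $V\subset N$ and $\tau$ is its only point over $h(\tau)$. Every point has small neighbourhoods.

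\begin{lemma}\label{lem:finite}
Let $h:T\to N$ be a holomorphic map with discrete fibres, and let $\phi$ be as in \eqref{eq:resolve}.
\begin{enumerate}[(i)]
\item An analytic cycle $z$ on $\PP_T$ is zero if every point of $T$ has a small neighbourhood $T'$ with $h_*(z|_{T'})=0$.
\item The cycle $z(\phi)=\sum b_i\pi_{i*}z(1_{M_i})$ depends only on $\phi$. For small $T'$ it satisfies $h_*(z(\phi)|_{T'})=\PP\CC(h_*(\phi|_{T'}))$.
\item The class $c_*(\phi)=\sum b_i\pi_{i*}(c(TM_i)\cap[M_i])$ depends only on $\phi$, and $\seg z(\phi)=\{s_N(\phi)\}_{<n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\neq0$, take a point $(\tau,\eta)$ at which its support is smooth. For a small neighbourhood $T'$ of $\tau$, this is the only point of $\PP_{T'}$ over $(h(\tau),\eta)$. So the germ of $h_*(z|_{T'})$ there is nonzero. This proves (i).

By Lemma \ref{lem:z}(ii), $z(\phi)$ is a cycle. The formula in (ii) is (A), and by (i) it determines $z(\phi)$.

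The formula in (iii) follows from Lemma \ref{lem:z}(i), for any expression \eqref{eq:resolve}. Apply it to $T\to N\times\{0\}\subset N\times\mathbb C^e$, with $n+e>\dim M_i$ for all $i$. Nothing is then lost by the truncation, so $c_*(\phi)$ is determined by the cycle $z(\phi)$ for this map.
\end{proof}

By construction, $c_*$ commutes with proper maps between spaces of this kind. It is MacPherson's transformation when $T$ is embeddable.

\section{Virtual characteristic cycles and Milnor numbers}\label{sec:virtual}

\subsection{The virtual characteristic cycle}\label{sec:setup}
Let $f:X\subset P\to Y$ be an lci morphism. Let $\mathscr N$ be the normal bundle of $X$, let $E=T^*_{P/Y}$, and let $\delta:\mathscr N^\vee\to E|_X$ be the canonical map. The morphism $f$ is smooth exactly where $\delta$ is injective. Let $\theta\in H^{2r}_X(P)$ be the orientation class of the embedding \cite[\S19.2]{Fu}, so that $f^!b=\theta\cap p^*b$. Locally, $\theta$ is the pull-back of the generator of $H^{2r}_{\{0\}}(\mathbb C^r)$ by the equations of $X$.

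To include coefficients on the source, we fix in addition:
\begin{itemize}
\item a holomorphic map $g:P\to W$ to a manifold of dimension $w$;
\item a Whitney stratified closed analytic set $W_0\subset W$, with union of conormal bundles $\Lambda$;
\item a function $\alpha$ which is constant on the strata and zero outside $W_0$.
\end{itemize}
For the Main Theorem, $W=W_0$ is a point and $\alpha=1$. Put
\[
A=X\cap g^{-1}W_0,\qquad a=1_X\cdot g^*\alpha,\qquad u=c(T_f)\cdot g^*s_W(\alpha)\in H^*_A(X),
\]
and let $u_i$ be the part of $u$ of degree $2i$. Consider the bundle map
\[
\varphi=\delta+dg:\ F=\mathscr N^\vee\oplus g^*T^*W\longrightarrow E|_X
\]
and the cone $F_\Lambda=\mathscr N^\vee\oplus g^*\Lambda$. Let $C\subset A$ be the closed analytic set over which $\varphi$ kills a nonzero vector of $F_\Lambda$. Thus $x\in A\setminus C$ means that $f$ is smooth at $x$ and that $g$, restricted to the fibre of $f$, is transverse at $x$ to the strata. In particular $A\setminus C$ inherits a Whitney stratification whose strata are smooth over $Y$.

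We call these data a \emph{family}. We use the same word for their pull-back by any holomorphic map $Y'\to Y$. After such a base change the embedding need not be regular, and we define $T_f$ and $f^!$ by the pull-backs of $\mathscr N$ and $\theta$. Where $\delta$ is injective they keep their usual meaning. The subscript $y$ denotes base change to a point.

Let $\Pi=E|_X\times_X\PP(F\oplus1)$, with points $(\xi,[\eta:\omega:s])$. It carries the sections
\[
\sigma_1=\varphi(\eta,\omega)-s\xi\ \text{ of }E(1),\qquad\sigma_2=\omega\ \text{ of }g^*T^*W(1).
\]
The image of $\sigma_1^{-1}(0)\cap\sigma_2^{-1}\Lambda$ under the projection $\pi:\Pi\to E|_X$ is the closed analytic set
\[
S=E|_C\cup\varphi(F_\Lambda).
\]
Over $P_y\setminus C$, it is the union of the conormal bundles in $P_y$ of the strata of $A_y\setminus C$. Let $e(\sigma_1)$ be the Euler class of $E(1)$ localised by $\sigma_1$. The \emph{virtual characteristic cycle} of the family is
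\[
v=(-1)^{l+w}\,\pi_*\big(e(\sigma_1)\cdot\sigma_2^*\CC(\alpha)\big)\cdot\theta\in H^{2d}_S(E).
\]
Each operation in this definition commutes with base change and with restriction to open subsets of $P$. Hence so does $v$.

\begin{proposition}\label{prop:v}
\begin{enumerate}[(i)]
\item The restriction of $v$ to the zero section is $u_l\cdot\theta\in H^{2d}_A(P)$.
\item For every $y\in Y$ we have $v_y=\CC(a_y)$ over $P_y\setminus C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enlarge the supports to the inverse image of $A$. Then $e(\sigma_1)$ may be replaced by $(-1)^d\sum_it^{d-i}c_i(T_p)$, and $\sigma_2^*\CC(\alpha)$ by $\sum_kt^kg^*\{c_*(\alpha)\}_k$. By \eqref{eq:segre}, the direct image of their product is $(-1)^{d+r+w}$ times the part of degree $2l$ of
\[
c(T_p)\,c(\mathscr N)^{-1}c(TW)^{-1}g^*c_*(\alpha)=u.
\]
This proves (i).

Outside $C$, the support of $e(\sigma_1)\cdot\sigma_2^*\CC(\alpha)$ lies in the chart $s=1$. There $e(\sigma_1)$ is the Thom class of the graph of $\varphi$. So $(-1)^{l+w}v_y$ is obtained by pulling $\CC(\alpha)$ back to $F$ and pushing it forward along $\varphi$. The map $\varphi$ is the base change of $g^*T^*W\to T^*X_y$ by $T^*P_y|_{X_y}\to T^*X_y$. Hence (ii) follows from (B) for $X_y\to W$ and (A) for $X_y\subset P_y$.
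\end{proof}

\begin{lemma}\label{lem:localise}
Suppose that $Y$ is a manifold of dimension $n\geq0$. A class in $H^{2d}_S(E)$ which vanishes over $P\setminus C$ is the pull-back of a unique class in $H^{2d}_C(P)=H_{2n}(C)$.
\end{lemma}

\begin{proof}
Over $P\setminus C$ the set $S$ has codimension $d$ in $E$, so cohomology with supports in it vanishes in degree $2d-1$. The assertion follows from the exact sequence of supports and the isomorphism $H^{2d}_{E|_C}(E)\cong H^{2d}_C(P)$.
\end{proof}

From now on the components of the sets $C_y$ are assumed to be compact. We form $q:C\to\bar C$ and $q:A\to\bar A$ as in the introduction. After a base change we use the reduced space $\bar C\times_YY'$, whose points are again the components of the fibres.

\begin{definition}\label{def:nu}
By Proposition \ref{prop:v}(ii) and Lemma \ref{lem:localise}, $v_y-\CC(a_y)$ comes from a unique class in $H_0(C_y)$. For a component $K$ of $C_y$, let $\nu(K)$ be the degree of this class on $K$. When $W$ is a point and $\alpha=1$, put $\mu_f=(-1)^l\nu$.
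\end{definition}

The number $\nu(K)$ depends only on the data induced on $P_y$ near $K$. In particular $\nu$ commutes with base change.

\subsection{Conservation and constructibility}\label{sec:conservation}
Let the base be a manifold $N$ of dimension $n$, and let $K$ be a component of $C_y$. The compact set $K$ is the zero set of a coherent real analytic ideal. By Theorem A for real analytic manifolds \cite{Ca57,Gr}, there is a real analytic function $\rho\ge0$ near $K$ with $\rho^{-1}(0)=K$.

Take a relatively compact neighbourhood $\Omega$ of $K$ in the domain of $\rho$, with $\overline\Omega\cap C_y=K$. By subanalytic triviality, every sufficiently small $\epsilon>0$ has the following properties: $\rho>\epsilon$ on $\partial\Omega$; the value $\epsilon$ is regular for $\rho$ on the strata of $\Omega\cap A_y\setminus K$; and the integral of $a_y$ over $\Omega\cap\{\rho\le\epsilon\}$ equals $\int_Ka$. For a small ball $V$ about $y$ put
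\[
B=\Omega\cap\{\rho\le\epsilon\}\cap p^{-1}V,\qquad\partial B=B\cap\{\rho=\epsilon\}.
\]
Then $B$ is proper over $V$. The fibrewise differential $\partial\rho$ is a section of $E$. It avoids the closed set $S$ along $\partial B\cap P_y$, hence along $\partial B$ once $V$ is small enough. This has two consequences. First, $C\cap\partial B=\emptyset$, so $T=q(C\cap B)$ is a small neighbourhood of $K$ in $\bar C$. Second, the strata of $A\setminus C$ are transverse to $\partial B$, and their intersections with $\partial B$ are submersive over $V$.

\begin{proposition}\label{prop:conservation}
The function $p_*(a1_B)+\bar f_*(\nu|_T)$ is constant on $V$, with value $\int_Ka+\nu(K)$.
\end{proposition}

\begin{proof}
The class $(\partial\rho)^*v$ on $B\setminus\partial B$ has degree $2d$, and its support is proper over $V$. So its integral over the fibre at $y'\in V$ does not depend on $y'$. By Definition \ref{def:nu} and (C), this integral is
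\[
\int_{B\cap P_{y'}}a+\sum_{K'\in T,\ \bar f(K')=y'}\nu(K').\qedhere
\]
\end{proof}

\begin{remark}\label{rem:meaning}
If $C_{y'}\cap B=\emptyset$, the proposition gives $\nu(K)=\int_{B\cap P_{y'}}a-\int_Ka$. This is the description used in the introduction. Now let $W$ be a point, $\alpha=1$, $K=\{x\}$ and $l\ge0$, over any base. Local equations of $X$ restrict to an ICIS germ $G:(P_y,x)\to(\mathbb C^r,0)$. The graph of $G$ is a family over $\mathbb C^r$ which induces the same data on $P_y$. Applying the proposition to it, we see that $\mu_f(x)$ is the Milnor number of $G$.
\end{remark}

Extend the stratification of $A\setminus C$ to a Whitney stratification of $A$, and apply \S\ref{sec:legendrian} to $a$ and $p:P\to N$. The set $Z$ lies over $C$. So by Lemma \ref{lem:z}(ii), $q_*z(a)$ is an $(n-1)$-cycle on $\PP_{\bar C}$.

\begin{lemma}\label{lem:direct}
Outside the zero section of $T^*V$, the cycle $\CC(p_*(a1_B))$ is the cone over $\bar f_*(q_*z(a)|_T)$.
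\end{lemma}

\begin{proof}
Over $B\setminus\partial B$ we have $\CC(a1_B)=\CC(a)$. Over $\partial B$ the cycle $\CC(a1_B)$ lies in the conormal bundles of the strata of $A\cap\partial B$. These strata are submersive over $V$, so their conormal bundles contain no nonzero vector of $p^*T^*N$. Now apply (A) to $a1_B$.
\end{proof}

\begin{proposition}\label{prop:constructible}
Over any base $Y$, the function $\nu$ is constructible on $\bar C$.
\end{proposition}

\begin{proof}
By induction on dimension, it is enough to show that on each irreducible closed analytic set $T_0\subset\bar C$, the function $\nu$ is constant outside a proper analytic subset. Let $N\to T_0$ be a resolution, $n=\dim N$, and change base by $N\to Y$. The new space $\bar C$ has dimension $n$, and it has a section over $N$ whose image is an irreducible component.

Remove from this component its intersections with the other components, and the projection of $q(Z)$. By Lemma \ref{lem:z}(ii) we have removed a proper analytic subset. Let $K$ be a remaining point. For $V$ small, $T\to V$ is an isomorphism and $q_*z(a)|_T=0$. By Lemma \ref{lem:direct}, $p_*(a1_B)$ is constant. By Proposition \ref{prop:conservation}, so is $\nu|_T$. The set of remaining points is connected, and the claim follows.
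\end{proof}

\section{Chern classes of vanishing cycles}

The Main Theorem consists of Proposition \ref{prop:constructible} and the case $W=\{\mathrm{pt}\}$, $\alpha=1$ of the following result.

\begin{theorem}\label{thm:general}
Consider a family as in \S\ref{sec:setup} such that the components of the sets $C_y$ are compact. For every constructible function $\beta$ on $Y$,
\[
c_*(\nu\cdot\bar f^*\beta)=q_*\Big(u_{\le l}\cap f^!c_*(\beta)-c_*(a\cdot f^*\beta)\Big)\quad\text{in }H_*(\bar A).
\]
\end{theorem}

\begin{proof}
\textit{Step} 0: \textit{reduction to a smooth base.} As in \cite{Yo}, write $\beta$ in the form \eqref{eq:resolve}. Both sides respect locally finite sums, so we may take $\beta=\pi_*1_N$ with $\pi:N\to Y$ proper and $N$ a manifold of dimension $n$. The objects $a$, $u$, $\nu$ and $q$ commute with base change, and $f^*$, $\bar f^*$ and $f^!$ commute with $\pi_*$. So each term is the direct image of the corresponding term for the family over $N$. We may therefore assume that $Y=N$ and $\beta=1$. After division by $c(TN)$, the formula reads
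\begin{equation}\label{eq:goal}
s_N(\nu)=q_*\big(u_{\le l}\cap f^![N]-s_N(a)\big).
\end{equation}
The class $u_{\le l}\cap f^![N]$ is the part of $u\cap f^![N]$ of dimension at least $n$. Also $\dim\bar C\le n$. We check \eqref{eq:goal} in each dimension $k$.

\textit{Step} 1: $k>n$. Near $A\setminus C$, the space $X$ is a manifold, $f$ is a submersion and $g|_X$ is transverse to the strata. By (B), $s_N(a)=u\cap f^![N]$ in $H_*(A\setminus C)$. So the difference of their components of dimension $k$ comes from $H_{2k}(C)$. Since $H_{2k}(\bar C)=0$, both sides of \eqref{eq:goal} vanish in dimension $k$.

\textit{Step} 2: $k=n$. Consider a second family over $N$, in which $X$ and $W$ are both replaced by $P$, the map $g$ by the identity, and $(W_0,\alpha)$ by $(A,a)$. Here $A$ is stratified as in \S\ref{sec:conservation}. Its critical set $C'$ is the stratified critical locus of $p$ on $A$, which lies in $C$. Its virtual characteristic cycle $v'$ is supported in $S$. By Proposition \ref{prop:v}(i), the restrictions of $v$ and $v'$ to the zero section are
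\[
u_l\cap f^![N]\quad\text{and}\quad\{s_N(a)\}_n\qquad\text{in }H_{2n}(A).
\]

Over $P\setminus C$, both $v$ and $v'$ are combinations of the relative conormal varieties of the strata. These are generically submersive over $N$, so the coefficients can be read off on fibres. On each fibre both classes equal $\CC(a_y)$, by Proposition \ref{prop:v}(ii). Hence $v=v'$ over $P\setminus C$. By Lemma \ref{lem:localise}, $v-v'$ is the pull-back of a class $\kappa\in H^{2d}_C(P)=H_{2n}(C)$. The right side of \eqref{eq:goal} in dimension $n$ is thus
\[
q_*\kappa=\sum_jm_j[\bar C_j],
\]
where the $\bar C_j$ are the irreducible components of $\bar C$ of dimension $n$.

Choose $K\in\bar C_j$ so that $\bar f$ is a local isomorphism at $K$, the number $\nu(K)$ is the generic value $\nu_j$ of $\nu$ on $\bar C_j$, and $C'_y=\emptyset$ for $y=\bar f(K)$. The last condition can be met by Sard's theorem. The coefficient $m_j$ is the integral along the fibres of $p$ of the part of $\kappa$ near $K$. So it is the degree of $\kappa_y$ on $K$. Since $C'_y=\emptyset$, we have $v'_y=\CC(a_y)$ on the whole fibre. Therefore $\kappa_y$ is the class of Definition \ref{def:nu}, and $m_j=\nu_j$. This gives $q_*\kappa=\{c_*(\nu)\}_n=\{s_N(\nu)\}_n$.

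\textit{Step} 3: $k<n$. We claim that
\begin{equation}\label{eq:cycles}
z(\nu)=-q_*z(a)
\end{equation}
as cycles on $\PP_{\bar C}$. Take any $K\in\bar C$, and let $B$ and $T$ be as in \S\ref{sec:conservation}. By Lemmas \ref{lem:finite}(ii) and \ref{lem:direct}, the direct image of $(z(\nu)+q_*z(a))|_T$ is the projectivised characteristic cycle of $\bar f_*(\nu|_T)+p_*(a1_B)$. This function is constant by Proposition \ref{prop:conservation}, so the direct image is zero. Lemma \ref{lem:finite}(i) now gives \eqref{eq:cycles}.

Apply $\seg$ to \eqref{eq:cycles}. By Lemmas \ref{lem:z}(i) and \ref{lem:finite}(iii) we get $\{s_N(\nu)\}_{<n}=-q_*\{s_N(a)\}_{<n}$. This is the remaining part of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:source}]
Let $M$ be the ambient manifold, and embed $X$ in $P=M\times N$ by the graph of $f$. Apply Theorem \ref{thm:general} to the smooth morphism $P\to N$, with $g$ the identity of $P$, with $W_0$ the graph, and with $\beta=1$. Then $u=s_N(\alpha)$, and $u_{\le l}$ is its part of dimension at least $n$. Sard's theorem and Remark \ref{rem:meaning} identify $\nu$.
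\end{proof}

\section{The formula on the source for non-isolated singularities}

Let $\gamma$ be a constructible function on a projective space with hyperplane class $H$. By (B), a general linear subspace $\Sigma$ of codimension $k$ satisfies
\begin{equation}\label{eq:slice}
c_*(\gamma1_\Sigma)=\Big(\frac H{1+H}\Big)^k\cap c_*(\gamma).
\end{equation}

\subsection{Proof of Theorem \ref{thm:converse}}
Corollary \ref{cor:isolated} shows that (a) implies (b), and (b) clearly implies (c). Assume (c). We may suppose that $n=\dim Y\ge1$.

\textit{Step} 1: \textit{$f$ is flat.} Fix $y\in Y$. For $0\le j<n$, let $Y_j$ be the intersection of $Y$ with $j$ general hyperplanes through $y$. It is generically reduced of pure dimension $n-j$, and has no component in $\Delta$. We show by induction that $f^![Y_j]$ is represented by a positive cycle with support $f^{-1}Y_j$, and that no component of this cycle lies over $\Delta$.

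For $j=0$ the cycle is $[X]$. For $j>0$, each component of $f^{-1}Y_{j-1}$ dominates a component of $Y_{j-1}$, because $f$ is smooth over $Y\setminus\Delta$. So the next hyperplane cuts the previous cycle properly, and gives a positive cycle with support $f^{-1}Y_j$. In both cases the multiplicities over $Y\setminus\Delta$ are one. Hence the component of $\mathscr D(1_{Y_j\setminus\Delta})$ of dimension $l+n-j$ is the part of the cycle lying over $\Delta$. By (c) and the projectivity of $X$, this part is zero.

For $j=n-1$ we find that each component of $f^{-1}Y_{n-1}$ has dimension $l+1$ and dominates a curve. Thus $\dim X_y\le l$ for all $y$, and the lci morphism $f$ is flat.

\textit{Step} 2: \textit{the singularities are isolated.} Suppose that $\dim C_y\ge1$. Let $\pi:\Gamma\to Y$ be the normalisation of an irreducible curve through $y$ which is not contained in $\Delta$. Put $\Gamma^\circ=\pi^{-1}(Y\setminus\Delta)$ and $X'=X\times_Y\Gamma$. The morphism $X'\to\Gamma$ is flat and lci. Its critical set $C'$ lies over the finite set $\Gamma\setminus\Gamma^\circ$, and has dimension $k$ with $1\le k\le l$.

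Embed $X$ in a projective space, and let $X''\subset X'$ be the inverse image of a general linear subspace of codimension $k$. Then $h:X''\to\Gamma$ is flat and lci, of relative dimension $e=l-k$, and $U=h^{-1}\Gamma^\circ$ is smooth. The critical set $C''$ of $h$ is finite. Indeed, over $\Gamma\setminus\Gamma^\circ$ this is Bertini's theorem. Over $\Gamma^\circ$ it holds because passing through a given point non-transversally to the fibre imposes $l+1=\dim X'$ conditions on the subspace. Moreover $C''$ contains the nonempty set $C'\cap X''$, so $C''\not\subset U$.

Apply (c) to $\beta=\pi_*1_{\Gamma^\circ}$, multiply by $(H/(1+H))^k$, and take degrees. As $k\ge1$ and $\dim X'=l+1$, the truncation of $c(T_f)$ has no effect. By \eqref{eq:slice} we obtain
\[
\deg\big(c(T_h)\cap h^!c_*(1_{\Gamma^\circ})\big)=\chi(U).
\]
Corollary \ref{cor:isolated}, applied to $h$, gives
\[
\deg\big(\bar c_{\le e}(h)\cap h^!c_*(1_{\Gamma^\circ})\big)=\chi(U)+(-1)^e\sum_{x\in U}\mu_h(x).
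\]
Subtracting, we get
\[
(-1)^{e+1}\deg\big(c_{e+1}(T_h)\cap[X'']\big)=\sum_{x\in U}\mu_h(x).
\]
By the Thom--Porteous formula \cite[Theorem 14.4]{Fu}, the left side is the degree of the degeneracy cycle of the map $\delta$ belonging to $h$. This cycle is positive with support $C''$. At $x\in U$ its multiplicity is the colength of the Jacobian ideal of $h$, which is $\mu_h(x)$. Hence $C''\subset U$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:ohmoto}(i)}
One implication is Liao's theorem. For the other, note that $f$ is equidimensional, put $n=\dim N$, and suppose that $k=\max_y\dim C_y\ge1$. Then $k\le l$, and $\dim C\le n-1+k$ by Sard's theorem.

Let $D$ be a $k$-dimensional irreducible component of some $C_y$, and let $x$ be a general point of $D$. Choose a germ $\lambda:(M,x)\to(\mathbb C^k,0)$ which restricts to coordinates on $D$. By Whitney's condition (a), $(f,\lambda)$ defines an ICIS of dimension $l-k$. It is singular at $x$, so its Milnor number $\mu^\perp$ is positive. Fix an arc through $y$ before choosing $x$. Nearby cycles along this arc commute with restriction to a normal slice to the stratum of $x$ \cite[\S4.3]{Sc03}. Therefore
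\begin{equation}\label{eq:transversal}
\mu_f^{\rm loc}(x)=(-1)^k\mu^\perp.
\end{equation}

Since $f$ has no blowup in codimension $0$, the fibre over $y$ of the relative conormal space is a finite union of conormal varieties \cite[Corollary 4.2.1]{HMS}. As $x$ is general in $D$, Whitney's condition (a) shows that its covectors at $x$ annihilate $T_xD$. No nonzero combination of the $d\lambda_i$ does so. It follows that near $x$ no such combination is conormal to a fibre of $f$ at a point outside $C$. So the critical locus of $(f,\lambda)$ equals $C$ near $x$. Being determinantal, it has codimension at most $l-k+1$. Thus $\dim C=n-1+k$.

Let $C_i$ be the components of $C$ of this dimension. The fibres of $C_i\to f(C_i)$ have pure dimension $k$. By \eqref{eq:transversal}, the generic value of $\mu_f^{\rm loc}$ on $C_i$ is $(-1)^km_i$ with $m_i>0$. Hence
\[
\{c_*(\mu_f^{\rm loc})\}_{n-1+k}=(-1)^k\sum_im_i[C_i],
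\]
which is nonzero on a compact K\"ahler manifold. The right side of $(\ast)$ is $-c(f^*TN)\sum_{i>l}c_i(T_f)\cap[M]$, and it vanishes in dimensions at least $n$. So $(\ast)$ fails.\qed

\subsection{Proof of Theorem \ref{thm:ohmoto}(ii)}
We construct a family of hyperelliptic curves with two non-reduced fibres, whose contributions to the error in $(\ast)$ cancel.

\textit{Step} 1: \textit{the map.} Let $N=\mathbb P^4$. Let $\mathscr J$ be the ideal of a subscheme supported on two points $o_1,o_2$, given in local coordinates by
\[
\mathscr J_{o_1}=(y_4)+\mathfrak m^2,\qquad\mathscr J_{o_2}=(y_4,\ y_1^7+y_2^7+y_3^7)+\mathfrak m^8.
\]
Put $U=N\setminus\{o_1,o_2\}$. Choose an ample line bundle $L$ such that $\mathscr J\otimes L$ is globally generated, a basis $R_0,\dots,R_b$ of its sections, and a general section $G$ of $\mathscr J\otimes L^2$. Then $dG\ne0$ at $o_1$ and $o_2$. With $\tau$ the coordinate on $\mathbb P^1$, regard $R=\sum R_i\tau^i$ as a section of $L\boxtimes\mathscr O(b)$. Let $Q$ be a binary form of degree $2b$ with simple roots. In the $\mathbb P^1$-bundle over $N\times\mathbb P^1$ which compactifies $L\boxtimes\mathscr O(-b)$, with fibre coordinate $x_1/x_0$, define
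\[
M=\{Qx_1^2+Rx_0x_1+Gx_0^2=0\}.
\]
The projection $f:M\to N$ is flat with $l=1$.

For $y\in U$ the discriminant $D_y=R(y)^2-4G(y)Q$ is a nonzero binary form, since $Q$ is not a square. As the roots of $Q$ are simple, $M_y$ is reduced. Over $o_i$ the fibre is $Qx_1^2=0$. It consists of the section $B_i=\{x_1=0\}$ with multiplicity two, and of $2b$ lines crossing it.

The space $M$ is smooth. Along $x_0=0$ this holds because $Q$ has simple roots. At the other points over $U$ it holds because $G$ is general. The fibre over $o_i$ is smooth outside $B_i$, and along $B_i$ we have $dG\ne0$. Also $M$ is connected, since $f$ is flat and proper and has a connected fibre.

Over an arc through $o_i$ transverse to $\{G=0\}$ the total space is smooth, and the special fibre has normal crossings. So $\chi_f$ is $0$ at the crossings, $2$ on the rest of $B_i$, and $1$ elsewhere on that fibre.

\textit{Step} 2: \textit{reduction to one number.} We must show that
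\[
\mathscr E=c(f^*TN)(1+c_1(T_f))\cap[M]-c_*(\chi_f)
\]
is zero. By Corollary \ref{cor:isolated} it vanishes outside $B_1\cup B_2$. The two curves are homologous, since $M$ contains the connected set $\{G=0\}\times\mathbb P^1$. So $\mathscr E=e_1[B_1]+e_0[\mathrm{pt}]$. Nearby cycles commute with proper direct image, so $f_*\chi_f$ is constant, equal to the Euler characteristic of a smooth fibre. This gives $e_0=0$.

To find $e_1$, push forward to $\mathbb P^1$. For general $\tau$, the fibre $M_\tau$ is a double cover of $N$ branched along a divisor in $|L^2|$. So $c_1(T_f)$ restricts to $-c_1(L)$ on it. Over $(y,\tau)$ with $y\in U$, the curve $M_y$ has the local form $\zeta^2=D_y$, and the values of $\chi_f$ add up to $2-\ord_\tau D_y$. Over $(o_i,\tau)$ the value is $2$. Therefore
\begin{equation}\label{eq:e1}
e_1=\int_U\ord_\tau D_y-2\deg\big(c_3(TN)c_1(L)\big).
\end{equation}

\textit{Step} 3: \textit{the Euler integral.} For a morphism $\Phi$ from a variety $U'$ to a projective space, let $I(\Phi)$ be the degree of the curve class $\{c_*(\Phi_*1_{U'})\}_1$. If $U''$ is the inverse image of a general hyperplane, \eqref{eq:slice} gives
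\begin{equation}\label{eq:I}
I(\Phi)=\chi(U'')+I(\Phi|_{U''}).
\end{equation}
Regard $D$ as a morphism $U\to\mathbb P^{2b}$. Apply Corollary \ref{cor:isolated} to the universal divisor in $\mathbb P^{2b}\times\mathbb P^1$, which is finite and flat over $\mathbb P^{2b}$, with $\beta=D_*1_U$. Pushing forward to $\mathbb P^1$, we get $\int_U\ord_\tau D_y=I(D)$ for general $\tau$.

Both $D$ and $\Phi=(R_iR_j:G)$ factor through $(R_0:\dots:R_b:G):U\to\mathbb P(1,\dots,1,2)$, by morphisms given by sections of $\mathscr O(2)$. Hence $I(D)=I(\Phi)$. A general member of the linear system of $\Phi$ is a smooth threefold $V\in|L^2|$ through $o_1$ and $o_2$, on which $G$ is a quadratic form in the $R_i$. Let $\Psi=(R_0:\dots:R_b)$ on $V\cap U$. Then \eqref{eq:I} gives
\[
I(D)=\chi(V)-2+2I(\Psi),\qquad I(\Psi)=\sum_{j=1}^3\chi(V_j\cap U),
\]
where $V_j\subset V$ is cut out by $j$ general sections of $\mathscr J\otimes L$.

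Each $V_j$ is a complete intersection which is smooth outside $o_1,o_2$. So $\chi(V_j\cap U)$ is the Euler characteristic of a smooth complete intersection of the same type, minus those of the Milnor fibres at $o_1$ and $o_2$. (Sums of this kind occur in Gabrielov's multiplicity formula \cite{Ga}.) The three smooth complete intersections contribute $\deg(c_2(TV)c_1(L))$ in total.

On $V$ the functions $y_1,y_2,y_3$ are local coordinates, and $\mathscr J$ restricts to $\mathfrak m^2$ at $o_1$ and to $(y_1^7+y_2^7+y_3^7)+\mathfrak m^8$ at $o_2$. After a linear change of the equations of $V_j$, their initial forms define a homogeneous ICIS. This has the same Milnor number as $V_j$ \cite{GH}. The degrees of the initial forms, and the Euler characteristics of the Milnor fibres, are as follows.
\[
\begin{array}{c|c|c|c|r}
 & j=1 & j=2 & j=3 & \text{sum}\\ \hline
o_1 & (2):\ 2 & (2,2):\ -4 & (2,2,2):\ 8 & 6\\
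o_2 & (7):\ 217 & (7,8):\ -672 & (7,8,8):\ 448 & -7
\end{array}
\]
Here we used the formulas $1+(d_1-1)^3$, $d_1d_2(3-d_1-d_2)$ and $d_1d_2d_3$. Thus $I(\Psi)=\deg(c_2(TV)c_1(L))+1$. Since $c(TN)|_V=c(TV)(1+2c_1(L))$, we conclude that
\[
I(D)=\deg\big(c_3(TV)+2c_2(TV)c_1(L)\big)=2\deg\big(c_3(TN)c_1(L)\big).
\]
By \eqref{eq:e1}, $e_1=0$. Hence $\mathscr E=0$, and $(\ast)$ holds for $f$.\qed

\begin{thebibliography}{99}

\bibitem{BXY} K. Bao, J. Xiong and E. Yang, \emph{Characteristic cycles and non-acyclicity classes for constructible \'etale sheaves}, arXiv:2610.25732.

\bibitem{Br} J.-P. Brasselet, \emph{Existence des classes de Chern en th\'eorie bivariante}, Ast\'erisque 101--102 (1983), 7--22.

\bibitem{BLSS} J.-P. Brasselet, D. Lehmann, J. Seade and T. Suwa, \emph{Milnor classes of local complete intersections}, Trans. Amer. Math. Soc. 354 (2002), 1351--1371.

\bibitem{Ca57} H. Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957), 77--99.

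\bibitem{Ca60} H. Cartan, \emph{Quotients of complex analytic spaces}, in Contributions to Function Theory, Tata Institute, Bombay, 1960, 1--15.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{FM} W. Fulton and R. MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 31 (1981), no. 243.

\bibitem{Ga} A. Gabrielov, \emph{Multiplicity of a zero of an analytic function on a trajectory of a vector field}, in The Arnoldfest, Fields Inst. Commun. 24 (1999), 191--200.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

\bibitem{GH} G.-M. Greuel and H. Hamm, \emph{Invarianten quasihomogener vollst\"andiger Durchschnitte}, Invent. Math. 49 (1978), 67--86.

\bibitem{HMS} J.-P. Henry, M. Merle and C. Sabbah, \emph{Sur la condition de Thom stricte pour un morphisme analytique complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 227--268.

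\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Liao} X. Liao, \emph{Chern classes of vanishing cycles for maps having no blowups}, arXiv:2611.32080.

\bibitem{Mac} R. MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem{Na} I. Nakai, \emph{Elementary topology of stratified mappings}, in Singularities--Sapporo 1998, Adv. Stud. Pure Math. 29 (2000), 221--243.

\bibitem{Oh} T. Ohmoto, \emph{Thom polynomials for singularities of maps}, arXiv:2502.16727.

\bibitem{Pa} A. Parusi\'nski, \emph{A generalization of the Milnor number}, Math. Ann. 281 (1988), 247--254.

\bibitem{Sa} C. Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces conormaux}, Ast\'erisque 130 (1985), 161--192.

\bibitem{Sc02} J. Sch\"urmann, \emph{A generalized Verdier-type Riemann--Roch theorem for Chern--Schwartz--MacPherson classes}, arXiv:math/0202175.

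\bibitem{Sc03} J. Sch\"urmann, \emph{Topology of Singular Spaces and Constructible Sheaves}, Birkh\"auser, 2003.

\bibitem{Sc17} J. Sch\"urmann, \emph{Chern classes and transversality for singular spaces}, in Singularities in Geometry, Topology, Foliations and Dynamics, Birkh\"auser, 2017; arXiv:1510.01986.

\bibitem{Su} T. Suwa, \emph{Classes de Chern des intersections compl\`etes locales}, C. R. Acad. Sci. Paris S\'er. I 324 (1997), 67--70.

\bibitem{Yo} S. Yokura, \emph{On a Verdier-type Riemann--Roch for Chern--Schwartz--MacPherson class}, Topology Appl. 94 (1999), 315--327.

\end{thebibliography}

\end{document}
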